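\documentclass[a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\F}{\mathcal F_{\alpha,\eps}}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avb}[1]{\langle #1\rangle_*}
\DeclareMathOperator{\spt}{spt}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\title{The exact fission threshold for the torsion energy with a nonlocal competing term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the minimization, among sets of given volume, of the torsion energy plus a repulsive Riesz energy of order $\alpha$. In dimension three we solve this problem for every $\alpha\in[2,3)$: the ball is the only minimizer until two distant balls of half the volume become cheaper, and beyond this explicit threshold no minimizer exists. In higher dimension the same holds for $\alpha=2$ and for $\alpha$ close to $N$, while it fails for any fixed $\alpha>4$ if $N$ is large. The proof rests on a sharp bound for the torsional rigidity in terms of the Newtonian energy, and on the classification of the minimizers of a difference of two Riesz energies.
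\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Foreword}
This paper is about the problem
\begin{equation}\label{eq:main}
\min\Big\{\F(\Om):=E(\Om)+\eps V_\alpha(\Om)\ :\ \Om\subset\R^N\text{ quasi-open},\ |\Om|=1\Big\},
\end{equation}
where $\eps>0$, $\alpha\in(0,N)$, and
\[
E(\Om):=\min_{u\in H^1_0(\Om)}\ \frac12\int|\nabla u|^2-\int u,\qquad
V_\alpha(\Om):=\int_\Om\int_\Om\frac{dx\,dy}{|x-y|^{N-\alpha}}
\]
are the torsion energy and the Riesz energy. The ball $B$ of unit measure is the best set for the first term, by the Saint-Venant inequality, and the worst set for the second, by the Riesz rearrangement inequality.

The simplest way to lower the repulsion is to break $B$ into $n$ equal balls and send them far from each other. In the limit the energy is
\[
n^{-\frac2N}E(B)+\eps\, n^{-\frac\alpha N}V_\alpha(B).
\]
In particular, two balls do better than one exactly when $\eps$ exceeds the \emph{fission threshold}
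\begin{equation}\label{eq:epsstar}
\eps_*:=\frac{|E(B)|}{\gamma\, V_\alpha(B)},\qquad\text{where}\quad \gamma:=\frac{1-2^{-\alpha/N}}{1-2^{-2/N}}.
\end{equation}
We ask whether this computation tells the whole story, or whether other shapes are optimal for some $\eps$.

\subsection*{Motivation and background}
If $E$ is replaced by the perimeter, \eqref{eq:main} is Gamow's liquid drop model, and the question above is the conjecture of Choksi and Peletier~\cite{cp}. For a long time only partial answers were available: minimality of the ball for weak repulsion~\cite{km,f2m3}, non-existence for strong repulsion~\cite{km,lo,fkn}, existence up to the fission threshold~\cite{fn}, and a complete description for $\alpha$ close to $N$~\cite{bc}. The conjecture was recently proved for $N=3$, $\alpha=2$ by Chodosh and Gianocca~\cite{cg}, through a capacitary estimate for the mean curvature based on the Gauss--Bonnet theorem. Deng and Luo then treated all the exponents in dimension three, with the help of extensive numerical verifications~\cite{dl1}, and the fractional perimeter with Coulomb repulsion~\cite{dl2}. We refer to~\cite{mpr} for the state of the non-existence problem in general dimension.

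Mazzoleni and Ruffini~\cite{mr} started the analogous program for cohesive terms defined by a Dirichlet problem, namely the torsion energy and the first eigenvalue; see also~\cite{mmr,to} for related energies of Hartree type. For the torsion energy they proved two results. If $\alpha>1$ and the competitors are confined in a large ball of radius $R$, then $B$ is the unique minimizer for $\eps$ below a non-explicit constant depending on $R$. If $\alpha>N-1$ and the competitors satisfy a uniform interior ball condition, then there is no minimizer for large $\eps$. They left open the removal of the confinement~\cite[Remark~1.4]{mr}. They also observed that $\eps$ scales like $m^{(\alpha-2)/N}$ with the mass $m$. Thus $\alpha>2$ is the range in which \eqref{eq:main} behaves like Gamow's model, with small drops held together and large drops prone to split. This range and its endpoint are our subject.

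\subsection{Main results}
Our main theorem proves the analogue of the Choksi--Peletier conjecture for the torsion energy in the physical dimension. Uniqueness of sets is always meant up to translations and sets of null capacity.

\begin{theorem}\label{thm:main}
Let $N=3$, $\alpha\in[2,3)$, and let $\eps_*$ be given by \eqref{eq:epsstar}.
\begin{enumerate}
\item[(i)] If $\eps\le\eps_*$, the ball is the unique minimizer of problem \eqref{eq:main}.
\item[(ii)] If $\eps>\eps_*$, problem \eqref{eq:main} has no minimizer.
\item[(iii)] For every $\eps>0$ the infimum in \eqref{eq:main} equals
$\inf_{n\ge1}\big\{n^{-2/N}E(B)+\eps n^{-\alpha/N}V_\alpha(B)\big\}$, with $n$ an integer.
\end{enumerate}
\end{theorem}

In higher dimension the answer depends on the exponent.

\begin{theorem}\label{thm:higher}
For every $N\ge4$ there is $\alpha_N\in(2,N)$ such that the three conclusions of Theorem~\ref{thm:main} hold for $\alpha=2$ and for $\alpha\in(\alpha_N,N)$. On the other hand, if $\alpha>4$ is fixed and $N$ is large enough, the ball is not a minimizer for $\eps=\eps_*$.
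\end{theorem}

The starting point is the following isoperimetric inequality. Here $\omega_N$ is the measure of the ball of radius one.

\begin{theorem}\label{thm:newton}
Let $N\ge3$ and $c_N:=(4N^2\omega_N)^{-1}$. Every quasi-open set $\Om\subset\R^N$ of finite positive measure satisfies
\begin{equation}\label{eq:newton}
E(\Om)\ge-c_NV_2(\Om),
\end{equation}
with equality if and only if $\Om$ is a ball.
\end{theorem}

\begin{remark}
By the Riesz inequality, \eqref{eq:newton} is stronger than the Saint-Venant inequality. Combined with the stability of the Riesz energy~\cite{fp}, it gives at once the sharp quantitative Saint-Venant inequality of~\cite{bdv} for $N\ge3$. Theorem~\ref{thm:main} can itself be read as a stability estimate: for $|\Om|=1$,
\[
\frac{V_\alpha(B)-V_\alpha(\Om)}{V_\alpha(B)}\le\gamma\,\frac{E(\Om)-E(B)}{|E(B)|},
\]
and the constant $\gamma$ is optimal.
\end{remark}

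Outside the ranges above we do not find the exact threshold. We can still remove the confinement when $\alpha>2$, and the interior ball condition, from the results of~\cite{mr}.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item[(i)] Let $N\ge3$ and $\alpha\in(2,N)$. If $\eps\le c_N\big(2\omega_N^{-1/N}\big)^{2-\alpha}$, the ball is the unique minimizer of \eqref{eq:main}.
\item[(ii)] Let $N\ge2$ and $\alpha\in[N-1,N)$. If $\eps$ is large enough, depending on $N$ and $\alpha$, then \eqref{eq:main} has no minimizer.
\end{enumerate}
\end{theorem}

We do not address the minimality of the ball for $\alpha<2$, nor the problem for the first eigenvalue.

\subsection{Outline of the proof and structure of the paper}
No regularity theory for free boundaries is used.

{\bf From the torsion energy to a pair interaction.}
We prove \eqref{eq:newton} by solving the torsion problem on each line and averaging over the directions. This kind of averaging goes back to the eigenvalue bounds of Croke~\cite{cr} and the Hardy inequalities of Davies~\cite{da}. Here it is sharp, because the torsion function of a ball is optimal on all the chords at once.

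By \eqref{eq:newton}, $\F$ is bounded from below by the auxiliary functional $\G=\eps V_\alpha-c_NV_2$. The two functionals agree on balls of every radius, and hence in the limit on distant unions of balls. For $\alpha>2$ it is therefore enough to show that $\G$ has no minimizers other than balls.

{\bf The auxiliary problem.}
The kernel of $\G$ increases up to a certain distance and then decays to zero. By rearrangement, a minimizer of small diameter is a ball; see~\cite{fl2,dl2} for related uses of diameter bounds. In dimension three it suffices that the diameter be at most twice that of the ball of the same volume. To prove this bound, we show that the optimality condition forces a definite fraction of the mass to lie near each end of a diameter. A long minimizer would then contain too many distant pairs, in contradiction with an energy comparison or with the planar cuts of Frank, Killip and Nam~\cite{fkn}. The numerical input consists of finitely many values of elementary functions. The lack of compactness is handled as in~\cite{li,fl1,fn}.

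\medskip
{\bf Plan of the paper.}
Section~\ref{sec:setting} collects notation and two elementary lemmas. Section~\ref{sec:newton} proves Theorem~\ref{thm:newton}. The auxiliary problem is studied in Sections~\ref{sec:existence}, \ref{sec:first} and~\ref{sec:diameter}. Theorems~\ref{thm:main} and~\ref{thm:higher} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}.

\section{Setting, notations and some preliminary results}\label{sec:setting}

We write $B_r(x)$ for the ball of radius $r$ and center $x$, $B_r=B_r(0)$, and $B^m$ for a ball of measure $m$. For quasi-open sets we refer to~\cite{hp,ve}. If $|\Om|<\infty$, the minimum defining $E(\Om)$ is attained at the torsion function $w_\Om\ge0$, which we extend by zero outside $\Om$. We recall that $\Om=\{w_\Om>0\}$ up to a set of null capacity, and that $w_\Om\le C(N)|\Om|^{2/N}$.

\subsection{Densities and rearrangement}
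For $m>0$ let
\[
\K_m:=\Big\{\rho\in L^1(\R^N)\ :\ 0\le\rho\le1,\ \int\rho=m\Big\}.
\]
The Riesz energies extend to $\K_m$ in the obvious way. Given $\rho\in\K_m$ and a function $h$ of $r\in(0,\infty)$, we set
\[
d\mu:=\frac{\rho\,dx}{m},\qquad \av h:=\iint h(|x-y|)\,d\mu(x)\,d\mu(y).
\]
We denote by $\avb h$ the same average for $\rho=\chi_{B^m}$.

\begin{lemma}\label{le:riesz}
Let $\rho\in\K_m$, let $R$ be the radius of $B^m$, and let $D\in[2R,\infty]$ be the diameter of $\spt\mu$. Let $h$ be continuous on $(0,\infty)$, with $h(|\cdot|)$ locally integrable in $\R^N$.
\begin{enumerate}
\item[(i)] If $h$ is nondecreasing on $(0,D)$, then $\av h\ge\avb h$.
\item[(ii)] If $h$ is strictly increasing on $(0,2R)$ and $h\ge h(2R)$ on $(2R,D)$, then $\av h>\avb h$, unless $\rho$ is the characteristic function of a ball.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Riesz inequality and the bathtub principle~\cite[Theorems~3.7 and~1.14]{ll}, the continuous function
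$M(t):=\avb{\chi_{(0,t)}}-\av{\chi_{(0,t)}}$ is nonnegative. It vanishes for $t\ge D$. Hence (i) follows from $\av h-\avb h=\int_0^DM\,dh$.

For (ii), we bound $h(r)$ from below by $h(\min\{r,2R\})$ and get $\av h-\avb h\ge\int_0^{2R}M\,dh$. If this integral vanishes, then $M=0$ on $[0,2R]$. So the distance has the same distribution for $\rho$ and for the ball, and in particular $\av{r^2}=\avb{r^2}$. Thus $\rho$ has the same moment of inertia about its barycenter as $B^m$, and the bathtub principle concludes the proof.
\end{proof}

\subsection{The auxiliary functional and unions of balls}
In this subsection, and in Sections~\ref{sec:existence}--\ref{sec:diameter}, we assume $N\ge3$ and $\alpha\in(2,N)$. We define
\[
\G(\rho):=\eps V_\alpha(\rho)-c_NV_2(\rho),\qquad g(m):=\inf_{\K_m}\G .
\]
Since
\begin{equation}\label{eq:ball}
E(B_1)=-\frac{\omega_N}{2N(N+2)},\qquad V_2(B_1)=\frac{2N\omega_N^2}{N+2},
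\end{equation}
we have $E=-c_NV_2$ on every ball. We set
\[
f(m):=\G(\chi_{B^m})=E(B)\,m^{1+\frac2N}+\eps V_\alpha(B)\,m^{1+\frac\alpha N},\qquad b(m):=\inf_{n\ge1}\,nf(m/n),
\]
and $g(0)=b(0)=0$. Let $m_*:=(\eps_*/\eps)^{N/(\alpha-2)}$, so that $f(m)\le2f(m/2)$ if and only if $m\le m_*$. The next lemma follows the argument of~\cite[Lemma~2.2]{dl2}.

\begin{lemma}\label{le:balls}
The function $b$ is continuous, subadditive, and negative on $(0,\infty)$. Moreover, $b(m)=f(m)$ if and only if $m\le m_*$.
\end{lemma}

\begin{proof}
The functions $m\mapsto nf(m/n)$ are locally Lipschitz uniformly in $n$, and $f(x)<0$ for small $x>0$. This gives continuity and negativity.

The function $f(x)/x$ is first strictly decreasing and then strictly increasing. If $f(m)\le2f(m/2)$, then $m/2$ lies in the decreasing part, so $nf(m/n)\ge2f(m/2)\ge f(m)$ for all $n\ge2$. This proves the last claim.

For subadditivity, it suffices to show that at a minimum of $\sum_{i=1}^nf(m_i)$ on $\{m_i\ge0,\ \sum m_i=m\}$ all the positive entries are equal. Suppose that $0<x<y$ are two entries. Then $f'(x)=f'(y)$ and $f''(x)+f''(y)\ge0$. Put $q=\alpha/N<1$ and write $f'(x)=\psi(x^q)$, where $\psi(z)=C_1z-C_2z^{2/\alpha}$ with $C_1,C_2>0$. The function $\psi'$ is strictly increasing, strictly concave, and has mean zero on $[x^q,y^q]$. Hence $\psi'(x^q)<0$ and $\psi'(x^q)+\psi'(y^q)<0$. Since $x^{q-1}>y^{q-1}$, we obtain
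\[
f''(x)+f''(y)=q\big(x^{q-1}\psi'(x^q)+y^{q-1}\psi'(y^q)\big)<0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:newton}}\label{sec:newton}

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
If $I$ is a bounded interval and $u\in H^1_0(I)$, then
\begin{equation}\label{eq:1d}
\int_I\Big(\frac N2(u')^2-u\Big)\ge-\frac{|I|^3}{24N}=-\frac1{8N}\int_I\int_I|s-t|\,ds\,dt,
\end{equation}
with equality only if $u''=-1/N$.

Let $w=w_\Om$ and fix $e\in\mathbb S^{N-1}$. For almost every line $L$ parallel to $e$, the restriction of $w$ to $L$ belongs to $H^1(\R)$. Its positivity set is a disjoint union of bounded open intervals, contained in $\Om\cap L$ up to a null set. We apply \eqref{eq:1d} on each of them, and bound the sum of the double integrals by the double integral over $(\Om\cap L)^2$. Integrating over the lines we get
\begin{equation}\label{eq:direction}
\int\Big(\frac N2(\partial_ew)^2-w\Big)\ge-\frac1{8N}\int_\Om\int_\R|r|\,\chi_\Om(x+re)\,dr\,dx.
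\end{equation}
We now average over $e$. The left-hand side becomes $E(\Om)$. In polar coordinates, the right-hand side becomes $-\frac1{8N}\cdot\frac{2}{N\omega_N}V_2(\Om)$. This proves \eqref{eq:newton}, and balls give equality by \eqref{eq:ball}.

Assume that equality holds. Then, on almost every line in almost every direction, the positivity set of $w$ consists of at most one interval, on which $w''=-1/N$. Thus $\partial_e^2w\ge-1/N$ in the sense of distributions in $\R^N$ for almost every $e$, and hence for every $e$. So $w+|x|^2/(2N)$ is convex, and in particular $w$ is continuous. In the open set $\{w>0\}$ we have $\partial_e^2w=-1/N$ for all $e$. Therefore, on each component, $w=(R^2-|x-x_0|^2)/(2N)$ for some $R$ and $x_0$, and the component is $B_R(x_0)$. Two components would be met by a set of lines of positive measure, so there is only one.
\end{proof}

\section{An existence result for the auxiliary problem}\label{sec:existence}

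By dilation,
\[
g(m)=\inf_{\rho\in\K_1}\Big\{\eps m^{1+\frac\alpha N}V_\alpha(\rho)-c_Nm^{1+\frac2N}V_2(\rho)\Big\}.
\]
The Riesz energies are bounded on $\K_1$, so $g$ is continuous. The infimum can be restricted to compactly supported densities. Placing two of them far apart, we see that $g$ is subadditive and that $g\le b<0$ on $(0,\infty)$. In particular, $g$ is decreasing.

\begin{lemma}\label{le:concentration}
For every $m>0$ there is $m'\in(0,m]$ such that $g(m')$ is attained and $g(m)=g(m')+g(m-m')$.
\end{lemma}

\begin{proof}
Let $(\rho_n)\subset\K_m$ be a minimizing sequence. For every $L>0$, the bathtub principle gives
\[
-\G(\rho_n)\le c_NV_2(\rho_n)\le C(N)\,m\,\sup_x\Big(\int_{B_L(x)}\rho_n\Big)^{2/N}+c_Nm^2L^{2-N}.
\]
Since $g(m)<0$, the supremum stays away from zero if $L$ is large. After translations and along a subsequence, $\rho_n$ converges weakly$^*$ in $L^\infty$ to some $\rho\in\K_{m'}$ with $m'\in(0,m]$.

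Choose $L_n\to\infty$ so slowly that the mass of $\rho_n':=\rho_n\chi_{B_{L_n}}$ tends to $m'$, and let $\rho_n'':=\rho_n-\rho_n'$. The sequence $(\rho_n')$ is tight. Its Riesz potentials are uniformly bounded and converge pointwise to those of $\rho$, so $\G(\rho_n')\to\G(\rho)$. The potentials of $\rho''_n$ are uniformly bounded and tend to zero locally uniformly, so the interaction between $\rho_n'$ and $\rho_n''$ tends to zero. Hence
\[
g(m)\ge\G(\rho)+g(m-m')\ge g(m')+g(m-m')\ge g(m).\qedhere
\]
\end{proof}

From now on we say that a density is a ball if it is the characteristic function of a ball. The first step of the next proof adapts a scaling argument of Frank and Nam~\cite{fn}.

\begin{proposition}\label{prop:reduction}
Assume that
\begin{equation}\label{eq:R}
\text{for every }m\ge m_*,\text{ any minimizer of }\G\text{ in }\K_m\text{ is a ball.}
\end{equation}
Then $g=b$, and $g(m)$ is attained if and only if $m\le m_*$.
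\end{proposition}

\begin{proof}
Let $d:=b-g\ge0$. If $m'$ is given by Lemma~\ref{le:concentration}, the subadditivity of $b$ yields
\begin{equation}\label{eq:dsub}
d(m)\le d(m')+d(m-m').
\end{equation}

{\it Step 1: $d=0$ on $[0,m_*]$.}
For $\rho\in\K_{m_*}$ and $\theta\in(0,1)$, let $\rho_\theta\in\K_{\theta m_*}$ be the dilation of $\rho$. Then
\[
\G(\rho_\theta)-f(\theta m_*)=\theta^{1+\frac\alpha N}\big(\G(\rho)-f(m_*)\big)
+c_N\big(\theta^{1+\frac2N}-\theta^{1+\frac\alpha N}\big)\big(V_2(B^{m_*})-V_2(\rho)\big).
\]
The last term is nonnegative and $b=f$ on $[0,m_*]$. Thus $d(\theta m_*)\le\theta^{1+\alpha/N}d(m_*)$, and it suffices to show that $d(m_*)=0$. We apply \eqref{eq:dsub} with $m=m_*$. If $m'=\theta m_*$ with $\theta<1$, we get
\[
d(m_*)\le\big(\theta^{1+\frac\alpha N}+(1-\theta)^{1+\frac\alpha N}\big)d(m_*),
\]
so $d(m_*)=0$. If $m'=m_*$, then $g(m_*)$ is attained, and $d(m_*)=0$ by \eqref{eq:R}.

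{\it Step 2: conclusion.}
If $m>m_*$, then $f(m)>b(m)\ge g(m)$, so $g(m)$ is not attained by \eqref{eq:R}. Hence in \eqref{eq:dsub} we always have $m'\le m_*$, and so $d(m)\le d(m-m')$. If $d$ had a positive maximum on some interval $[0,M]$, the smallest maximum point would contradict this inequality. So $d\equiv0$, and $B^m$ is a minimizer for $m\le m_*$.
\end{proof}

\section{First properties of minimizers of the auxiliary problem}\label{sec:first}

We now turn to \eqref{eq:R}. In this section and in the next one, $\rho$ is a minimizer of $\G$ in $\K_m$ with $m\ge m_*$. After a dilation, which changes $\eps$ but preserves the ratio $m/m_*$, we may assume that
\[
m=\omega_N .
\]
Thus $\avb{\cdot}$ refers to the ball $B_1$. Up to a positive factor, the kernel of $\G$ is
\[
K(r):=r^{\alpha-N}-a\,r^{2-N},\qquad a:=c_N/\eps,
\]
and the condition $m\ge m_*$ reads
\begin{equation}\label{eq:astar}
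a\le a_*:=\gamma\,\frac{\avb{r^{\alpha-N}}}{\avb{r^{2-N}}}.
\end{equation}
The potential $\Phi(x):=\int K(|x-y|)\,d\mu(y)$ is continuous and vanishes at infinity.

\begin{lemma}\label{le:conditions}
The minimizer $\rho$ satisfies
\begin{gather}
\av K\le\avb K-\big(1-2^{-2/N}\big)\avb{r^{2-N}}\,(a_*-a),\label{eq:energy}\\
\av{r^{\alpha+1-N}}\le a\,\av{r^{3-N}},\label{eq:cut}\\
\Phi\le\min\Big\{0,\ \frac{N+\alpha}{2N}\avb{r^{\alpha-N}}-a\,\frac{N+2}{2N}\avb{r^{2-N}}\Big\}\quad\text{on }\spt\mu.\label{eq:point}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:energy} is a rewriting of $g(m)\le2f(m/2)$.

For \eqref{eq:cut} we argue as in~\cite{fkn}. Let $H=\{x\cdot e>c\}$. Since $g$ is subadditive,
$\G(\rho)\le\G(\rho\chi_H)+\G(\rho\chi_{H^c})$, that is, $\iint_{H\times H^c}K(|x-y|)\,d\mu\,d\mu\le0$. Integrating over $c\in\R$ and $e\in\mathbb S^{N-1}$ gives $\av{rK}\le0$. Fubini's theorem applies because $\av{r^{3-N}}$ is finite.

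For \eqref{eq:point}, let $A$ be a Borel set and $\rho_t:=(1-t\chi_A)\rho$. As $g$ is decreasing, $\G(\rho_t)\ge\G(\rho)$. Differentiating at $t=0^+$ we find $\int_A\Phi\,d\mu\le0$. If instead we restore the mass of $\rho_t$ by a dilation of factor $(1-t\mu(A))^{-1/N}$, we find
\[
2\int_A\Phi\,d\mu\le\mu(A)\Big(\frac{N+\alpha}{N}\av{r^{\alpha-N}}-a\,\frac{N+2}{N}\av{r^{2-N}}\Big)
=\mu(A)\Big(\frac{N+\alpha}{N}\av K+a\,\frac{\alpha-2}{N}\av{r^{2-N}}\Big).
\]
By \eqref{eq:energy} and Lemma~\ref{le:riesz}(i), the last expression does not decrease when $\av\cdot$ is replaced by $\avb\cdot$. Since $A$ is arbitrary and $\Phi$ is continuous, \eqref{eq:point} follows.
\end{proof}

When $\alpha$ is close to $N$, any bound on the diameter is enough.

\begin{proposition}\label{prop:soft}
For every $N\ge4$ there is $\alpha_N\in(2,N)$ such that \eqref{eq:R} holds for all $\alpha\in(\alpha_N,N)$ and all $\eps>0$.
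\end{proposition}

\begin{proof}
Let $s:=N-\alpha\le1/(2N)$. We denote by $C$ positive constants depending only on $N$. By \eqref{eq:astar}, $a\le C$. By \eqref{eq:cut} and Lemma~\ref{le:riesz}(i),
\[
\avb{r^{1-s}}\le\av{r^{1-s}}\le a\,\avb{r^{3-N}}.
\]
Hence $a\ge1/C$ and $\av{r^{1/2}}\le C$. After a translation, $\int|y|^{1/2}d\mu(y)\le C$.

Let $x\in\spt\mu$ with $|x|\ge1$. Then $\mu(B_{|x|/2}(x))\le C|x|^{-1/2}$, and the bathtub principle gives
\[
\int|x-y|^{2-N}d\mu(y)\le C|x|^{-1/N}+C|x|^{2-N}\le C|x|^{-1/N}.
\]
On the other hand, by Jensen's inequality,
\[
\int|x-y|^{-s}d\mu(y)\ge\Big(\int|x-y|^{1/2}d\mu(y)\Big)^{-2s}\ge\frac1C\,|x|^{-1/(2N)}.
\]
As $\Phi(x)\le0$, we deduce $|x|\le C$. So the diameter $D$ of $\spt\mu$ is bounded independently of $s$. For $s$ small,
$K'(r)=r^{1-N}\big(a(N-2)-sr^{\alpha-2}\big)$ is positive on $(0,D)$. By \eqref{eq:energy} and Lemma~\ref{le:riesz}(ii), $\rho$ is a ball.
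\end{proof}

\section{A diameter bound in dimension three}\label{sec:diameter}

The goal of this section is the following result.

\begin{proposition}\label{prop:three}
If $N=3$, then \eqref{eq:R} holds for all $\alpha\in(2,3)$ and all $\eps>0$.
\end{proposition}

We keep the normalization of Section~\ref{sec:first}. To obtain estimates that are uniform in $\alpha$, we set
\[
\de:=\alpha-2\in(0,1),\qquad a=1+\de\kappa,\qquad a_*=1+\de\kappa_*,
\]
and
\[
\ell(r):=\frac{r^\de-1}{\de},\qquad k(r):=\frac{K(r)}{\de}=\frac{\ell(r)-\kappa}{r},\qquad k_0(r):=\frac{\log r}{r}.
\]
The function $k_0$ increases on $(0,e)$, decreases on $(e,\infty)$, and satisfies $k_0(2)=k_0(4)$. This identity is the reason why we aim at the bound $D\le4$.

The distance between two random points of $B_1\subset\R^3$ has density $\frac3{16}r^2(2-r)^2(4+r)$ on $(0,2)$. It follows that, for $p>-3$ and $0\le t\le2$,
\begin{equation}\label{eq:moments}
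\avb{r^p}=\frac{72\cdot2^p}{(3+p)(4+p)(6+p)},\qquad
J(t):=\avb{(r-2+t)_+}=\frac38t^4-\frac{21}{80}t^5+\frac{t^6}{16}-\frac{t^7}{224}.
\end{equation}
In particular $\avb{r^{-1}}=6/5$. Since $\kappa\le\kappa_*$ and $\frac65(1-2^{-2/3})>0.444$, Lemma~\ref{le:conditions} gives
\begin{gather}
\av k\le\avb k-0.444\,(\kappa_*-\kappa),\label{eq:energy3}\\
\av\ell\le\kappa,\label{eq:cut3}\\
\int k(|x-y|)\,d\mu(y)\le-\kappa-\beta\quad\text{for all }x\in\spt\mu,\label{eq:point3}
\end{gather}
where
\[
\beta:=\frac1\de\Big(1-\frac{6\cdot2^\de}{(2+\de)(3+\de)}\Big).
\]

\subsection{Estimates on the parameters}

\begin{lemma}\label{le:parameters}
We have
\begin{gather}
\av\ell-\avb\ell\le0.115,\label{eq:budget}\\
\big(1+\tfrac\de2\big)\kappa\ge0.14\,\de,\qquad \big(1+\tfrac\de2\big)\beta\ge0.14\,(1-\de).\label{eq:kappabeta}
\end{gather}
Moreover, $\spt\mu$ is compact, and
\begin{equation}\label{eq:kprime}
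k'>0\ \text{ on }(0,e),\qquad k'\ge k_0'\ \text{ on }[1,7].
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: proof of \eqref{eq:budget}.}
We have $\gamma=1+\frac{1-2^{-\de/3}}{2^{2/3}-1}$. The inequality $1-e^{-x}\le x-x^2/2+x^3/6$ gives $\gamma\le1+0.394\de-0.04\de^2$. By \eqref{eq:astar} and \eqref{eq:moments},
\[
\frac{a_*}{\avb{r^\de}}=\gamma\,\frac{1+\frac5{12}\de+\frac1{24}\de^2}{1+0.7\de+0.1\de^2}
\le\frac{1+0.811\de+0.166\de^2}{1+0.7\de+0.1\de^2}\le1+0.111\de.
\]
Since $\avb{r^\de}\le\avb r^{\,\de}\le36/35$, we obtain
\begin{equation}\label{eq:eta}
\kappa_*-\avb\ell=\frac{a_*-\avb{r^\de}}{\de}\le0.111\cdot\frac{36}{35}<0.115 .
\end{equation}
Together with \eqref{eq:cut3} and $\kappa\le\kappa_*$, this proves \eqref{eq:budget}.

{\it Step 2: $\kappa_*\ge0.053+0.072\de$.}
Let $Q:=1+\frac{31}{30}\de+\frac13\de^2+\frac1{30}\de^3$. By \eqref{eq:moments},
\[
Qa_*=\gamma\,2^\de=\sum_{n\ge0}\frac{(\de\log2)^n}{n!}\Big(1+\frac{1-(2/3)^n}{2^{2/3}-1}\Big).
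\]
All the terms are positive. Keeping those with $n\le5$ we find
\[
Q\kappa_*\ge0.0531+0.1340\de+0.0886\de^2+0.0227\de^3+0.0033\de^4,
\]
while
\[
Q\,(0.053+0.072\de)\le0.053+0.1268\de+0.0921\de^2+0.0258\de^3+0.0024\de^4.
\]
The difference is at least $0.0072\de-0.0035\de^2-0.0031\de^3\ge0$.

{\it Step 3: the bound on $\kappa$.}
Let $r_0:=a^{1/\de}$. By \eqref{eq:cut}, Lemma~\ref{le:riesz}(i) and Jensen's inequality,
\[
r_0\ge\avb{r^\de}^{1/\de}\ge\exp\avb{\log r}=2e^{-3/4}.
\]
Hence $\tau:=0.144\ge e^{-2}/r_0$. Using $\log x\le1+e^{-2}x$, we get for all $r>0$
\[
r^{2-\de}(k+\tau\ell)'(r)=1+\tau r-\frac{1-(r_0/r)^\de}{\de}\ge1+\tau r-\log\frac r{r_0}\ge0 .
\]
We apply Lemma~\ref{le:riesz}(i) to $k+\tau\ell$. By \eqref{eq:energy3}, \eqref{eq:cut3} and \eqref{eq:eta},
\[
0.444\,(\kappa_*-\kappa)\le\avb k-\av k\le\tau\big(\av\ell-\avb\ell\big)\le\tau\big(0.115-(\kappa_*-\kappa)\big).
\]
So $\kappa_*-\kappa\le0.029$, and Step~2 gives $\kappa\ge0.024+0.072\de$. Therefore
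\[
\big(1+\tfrac\de2\big)\kappa-0.14\de\ge0.024-0.056\de+0.036\de^2>0,
\]
since the discriminant is negative.

{\it Step 4: the bound on $\beta$.}
The claim is equivalent to
\[
6\cdot2^\de\le6+4.16\de+1.56\de^2+0.28\de^3 .
\]
Expand the right-hand side minus the left-hand side in powers of $\de$. The constant term vanishes, the coefficients of $\de$ and $\de^2$ are positive, and all the others are negative. So this difference, divided by $\de^2$, is decreasing on $(0,1]$. It vanishes at $\de=1$, which proves the claim.

{\it Step 5: conclusion.}
The right-hand side of \eqref{eq:point3} is negative and $\Phi$ vanishes at infinity, so $\spt\mu$ is compact. Finally,
\[
r^2k'(r)=1+\kappa-(1-\de)\ell(r),\qquad r^2k_0'(r)=1-\log r .
\]
As $\kappa>0$ and $\ell<0$ on $(0,1)$, it remains to check that $(1-\de)\ell(r)\le\log r$ for $1\le r\le7<e^2$. This follows from $e^x-1\le x/(1-x/2)$, valid for $0\le x<2$, applied with $x=\de\log r\le2\de$.
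\end{proof}

\subsection{The mass near an extreme point}
Let $D$ be the diameter of $\spt\mu$. When $D>4$, we define numbers $\phi,\varrho,c,\sigma$ by the following table. The last two columns will be used in the proof of Lemma~\ref{le:tip}.
\begin{equation}\label{eq:table}
\begin{array}{c|c|ccc|cc}
 & \phi & \varrho & c & \sigma & A_0> & A_1>\\ \hline
4<D\le7 & 0.2 & 0.74 & 0.27 & 0.095 & -0.129 & 0.002\\
7<D\le11 & 0.15 & 0.67 & 0.21 & 0.095 & -0.137 & 0.025\\
11<D\le50 & 0.05 & 0.47 & 0.078 & 0.095 & -0.139 & 0.07\\
50<D & 0.0196 & 0.34 & 0 & 0 & -0.137 & 0.015
\end{array}
\end{equation}
In each row $\phi\le\varrho^3/2$. Moreover $c\le k_0$ on $[\frac32,D]$, because
\[
k_0(\tfrac32)>0.27,\qquad k_0(7)>0.27,\qquad k_0(11)>0.21,\qquad k_0(50)>0.078 .
\]

\begin{lemma}\label{le:tip}
Assume $D>4$. Let $x\in\spt\mu$ and $\nu\in\mathbb S^2$ be such that $(y-x)\cdot\nu\ge0$ for all $y\in\spt\mu$. Then the slab
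$S:=\{y:\ 0\le(y-x)\cdot\nu\le1\}$ satisfies $\mu(S)\ge\phi$.
\end{lemma}

\begin{proof}
Suppose by contradiction that $\mu(S)\le\varrho^3/2$. In this proof we write $[h]:=\int h(|x-y|)\,d\mu(y)$.

Since $\rho\le1$, the formulas for the volume of a half ball and of a spherical cap give
\[
\mu(B_t(x))\le\tfrac12\min\{t,\varrho\}^3+\Gamma(t),\qquad \Gamma(t):=\tfrac14(t-1)_+^2(2t+1).
\]
Note that $\Gamma(\frac32)=\frac14$. Integrating by parts, we deduce that every nondecreasing function $h$ which is constant on $[\frac32,\infty)$ satisfies
\begin{equation}\label{eq:dominance}
[h]\ge\frac32\int_0^\varrho t^2h(t)\,dt+\frac32\int_1^{3/2}t(t-1)h(t)\,dt+\Big(\frac34-\frac{\varrho^3}2\Big)h\big(\tfrac32\big).
\end{equation}

{\it Step 1: elimination of $\kappa$ and $\beta$.}
The choice $h(t)=-\max\{1/t,2/3\}$ gives
\[
[1/t]\le\frac{11}{16}+\frac34\varrho^2-\frac13\varrho^3<1,
\]
because $\varrho\le0.74$. Inequality \eqref{eq:point3} reads $[\ell/t]+\beta+\kappa\,(1-[1/t])\le0$. We multiply it by $1+\de/2$ and use \eqref{eq:kappabeta} to get
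\begin{equation}\label{eq:p}
[p]\le-0.14,\qquad\text{where}\quad p(t):=\frac{(1+\frac\de2)\,\ell(t)-0.14\,\de}{t}.
\end{equation}

{\it Step 2: lower bounds for $p$.}
On $(0,1]$ the function $p$ is increasing, and $p(1)=-0.14\de$. The quantity $\ell(\varrho)=-\int_\varrho^1t^{\de-1}dt$ is concave in $\de$, so $\ell(\varrho)\ge\log\varrho+\de(\varrho-1-\log\varrho)$. Hence
\begin{equation}\label{eq:near}
\frac32\int_0^\varrho t^2p(t)\,dt=\frac34\varrho^2\Big(\ell(\varrho)-\frac12-0.14\de\Big)
\ge\frac34\varrho^2\Big(\log\varrho-\frac12+\de\,(\varrho-1.14-\log\varrho)\Big).
\end{equation}
For $t\ge1$ we have $\ell(t)\ge\log t+\frac\de2\log^2t$, and so
\[
p\ge k_0+\de p_1,\qquad p_1(t):=\frac{\log t+\log^2t-0.28}{2t}.
\]
Clearly $p_1\ge-0.14$ on $[1,\infty)$ and $p_1\ge0$ on $[1.26,\infty)$. On $[1,\infty)$ the function $p_1$ first increases and then decreases. Since $p_1(\frac32)>0.096$ and $p_1(50)>0.18$, we have $p_1\ge\sigma$ on $[\frac32,D]$. It follows that $p\ge h$ on $(0,D]$, where
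\[
h(t):=
\begin{cases}
p(t) & \text{if }0<t<1,\\[2pt]
c\,k_0(t)/k_0(\frac32)-0.14\,\de\,\chi_{[1,1.26)}(t) & \text{if }1\le t<\frac32,\\[2pt]
c+\sigma\de & \text{if }t\ge\frac32.
\end{cases}
\]

{\it Step 3: conclusion.}
The function $h$ is nondecreasing. We have $0.14\,\Gamma(1.26)<0.0084$ and
\[
\frac32\int_1^{3/2}t(t-1)k_0(t)\,dt=\frac9{32}-\frac9{16}\log\frac32>0.196\,k_0\big(\tfrac32\big).
\]
By \eqref{eq:dominance} and \eqref{eq:near}, $[p]\ge A_0+\de A_1$, where
\begin{align*}
A_0&:=\frac34\varrho^2\Big(\log\varrho-\frac12\Big)+c\Big(0.946-\frac{\varrho^3}2\Big),\\
A_1&:=\frac34\varrho^2\big(\varrho-1.14-\log\varrho\big)-0.0084+\sigma\Big(\frac34-\frac{\varrho^3}2\Big).
\end{align*}
These two numbers are bounded from below in \eqref{eq:table}. In every row $A_0>-0.14$ and $A_1>0$, which contradicts \eqref{eq:p}.
\end{proof}

\subsection{Counting distant pairs}

\begin{lemma}\label{le:diameter}
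We have $D\le4$.
\end{lemma}

\begin{proof}
Assume $D>4$. We apply Lemma~\ref{le:tip} at the two ends of a diameter, with $\nu$ pointing toward the opposite end. The two slabs are at distance $D-2$. So we can write $\mu=\mu_0+\mu_1+\mu_2$, with nonnegative measures, where $\mu_1$ and $\mu_2$ have mass $\phi$ and are carried by the two slabs.

For $y_i\in\spt\mu_i$ we have $D-2\le|y_1-y_2|\le|y_0-y_1|+|y_0-y_2|$. Hence, if $h\ge0$ on $[0,D]$,
\begin{equation}\label{eq:pairs}
\av h\ge2\phi^2\min_{[D-2,D]}h+2\phi(1-2\phi)\min\big\{h(d_1)+h(d_2)\ :\ d_1,d_2\in[0,D],\ d_1+d_2\ge D-2\big\}.
\end{equation}

{\bf Case $D>7$.}
Let $h(r):=\log\max\{r/2,1\}$. Then $\ell-h$ is nondecreasing and $\avb h=0$. By Lemma~\ref{le:riesz}(i) and \eqref{eq:budget},
\[
\av h\le\av\ell-\avb\ell\le0.115 .
\]
Since $uv\ge2(u+v-2)$ for $u,v\ge2$, inequality \eqref{eq:pairs} gives
\[
\av h\ge2\phi^2\log\frac{D-2}2+2\phi(1-2\phi)\log\frac{D-4}2 .
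\]
The right-hand side is increasing in $D$. For $(D,\phi)$ equal to $(7,0.15)$, $(11,0.05)$ or $(50,0.0196)$ it is larger than $0.12$. This is a contradiction.

{\bf Case $4<D\le7$.}
Now $\phi=0.2$. For $r_1\in(1,2)$, let $h(r):=k_0(\max\{r,r_1\})-k_0(r_1)$. By \eqref{eq:kprime}, $k-h$ is nondecreasing on $(0,7)$. Lemma~\ref{le:riesz}(i) and \eqref{eq:energy3} give $\av h\le\avb h$. As $k_0$ is concave on $(1,2)$, we obtain
\begin{equation}\label{eq:hupper}
\av h\le k_0'(r_1)\,J(2-r_1).
\end{equation}

If $4<D\le5.1$, we take $r_1=1.7$. Then $k_0'(1.7)<0.163$ and $J(0.3)<0.00245$, so \eqref{eq:hupper} gives $\av h<0.0004$. On the other hand, $h\ge0$ on $[0,5.1]$, and
\[
h\ge k_0(5.1)-k_0(1.7)>0.007\quad\text{on }[2,5.1].
\]
The first term of \eqref{eq:pairs} gives $\av h\ge0.08\cdot0.007=0.00056$, a contradiction.

If $5.1<D\le7$, we take $r_1=1.4$. Then $k_0'(1.4)<0.339$ and $J(0.6)<0.031$, so \eqref{eq:hupper} gives $\av h<0.0106$. On the other hand, $h\ge0$ on $[0,7]$, and
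\[
h\ge k_0(7)-k_0(1.4)>0.037\quad\text{on }[1.55,7].
\]
If $d_1+d_2\ge D-2$, one of the two distances exceeds $1.55$. So \eqref{eq:pairs} gives $\av h\ge(0.08+0.24)\cdot0.037>0.0118$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
By \eqref{eq:kprime}, $k$ is strictly increasing on $(0,2)$, and
\[
k(r)-k(2)\ge k_0(r)-k_0(2)\ge0\qquad\text{for }r\in[2,4].
\]
We know that $D\le4$ by Lemma~\ref{le:diameter}, and that $\av k\le\avb k$ by \eqref{eq:energy3}. Lemma~\ref{le:riesz}(ii) shows that $\rho$ is a ball.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:higher}}\label{sec:proofs}

\subsection{The exact threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the first part of Theorem~\ref{thm:higher}]
Unions of $n$ equal balls at diverging distances show that the infimum in \eqref{eq:main} is at most the value stated in (iii).

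Let first $\alpha=2$. Then $\gamma=1$ and $\eps_*=c_N$. By Theorem~\ref{thm:newton},
\[
\mathcal F_{2,\eps}(\Om)\ge(\eps-c_N)V_2(\Om),
\]
with equality only for balls. If $\eps\le c_N$, the right-hand side is at least $(\eps-c_N)V_2(B)=\mathcal F_{2,\eps}(B)$ by the Riesz inequality. So the ball is the unique minimizer. If $\eps>c_N$, every set has positive energy, while the value in (iii) is zero. So the infimum is zero and is not attained.

Let now $N=3$ and $\alpha\in(2,3)$, or $N\ge4$ and $\alpha\in(\alpha_N,N)$. By Propositions~\ref{prop:three} and~\ref{prop:soft}, we can apply Proposition~\ref{prop:reduction}. With Theorem~\ref{thm:newton} it gives, for every admissible $\Om$,
\[
\F(\Om)\ge\G(\chi_\Om)\ge g(1)=b(1).
\]
This proves (iii). If $\Om$ is a minimizer, the first inequality is an equality, so $\Om$ is a ball by Theorem~\ref{thm:newton}. Finally, by Lemma~\ref{le:balls}, the ball has energy $b(1)$ if and only if $1\le m_*$, that is, $\eps\le\eps_*$.
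\end{proof}

\subsection{Failure in high dimension}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:higher}]
Fix $\alpha>4$, let $N>\alpha$, and consider the shell $A:=B_1\setminus\overline B_{1/2}$. Define
\[
\zeta:=w_{B_1}\ \text{ in }B_{1/2},\qquad \zeta(x):=\frac3{8N}\,\frac{|x|^{2-N}-1}{2^{N-2}-1}\ \text{ in }A .
\]
Then $\zeta\in H^1_0(B_1)$ and $w_{B_1}-\zeta\in H^1_0(A)$. Therefore
\[
E(A)-E(B_1)\le\frac12\int|\nabla\zeta|^2\le\frac{\omega_N2^{-N}}{8N^2}+\frac{9\,\omega_N}{128\,(2^{N-2}-1)}\le\omega_N2^{-N}.
\]
As for the Riesz energy,
\[
V_\alpha(B_1)-V_\alpha(A)\ge\int_{B_{1/2}}\int_{B_{1/2}(x)}\frac{dy\,dx}{|x-y|^{N-\alpha}}=\frac{N\omega_N^2}{\alpha}\,2^{-N-\alpha}.
\]
For $|z|<2$, the lens $B_1\cap B_1(z)$ lies in a ball of radius $(1-|z|^2/4)^{1/2}$, so its measure is at most $\omega_Ne^{-N|z|^2/8}$. This gives $V_\alpha(B_1)\le C(\alpha)\,\omega_N^2N^{1-\alpha/2}$.

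Let $\Om$ be the dilation of $A$ with unit measure. Using \eqref{eq:ball} and $(1-2^{-N})^{-2}\le1+3\cdot2^{-N}$, we find $c(\alpha)>0$ such that
\[
\frac{E(\Om)-E(B)}{|E(B)|}\le2N(N+2)\,2^{-N},\qquad
\frac{V_\alpha(B)-V_\alpha(\Om)}{V_\alpha(B)}\ge\big(c(\alpha)N^{\alpha/2}-3\big)\,2^{-N}.
\]
Since $\gamma\le\alpha/2$ and $\alpha>4$, we conclude that $\mathcal F_{\alpha,\eps_*}(\Om)<\mathcal F_{\alpha,\eps_*}(B)$ for $N$ large.
\end{proof}

\section{Rigidity and non-existence for other exponents}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) The kernel $h(r)=\eps r^{\alpha-N}-c_Nr^{2-N}$ of $\G$ is strictly increasing up to its only zero, and positive afterwards. The radius of $B$ is $R=\omega_N^{-1/N}$, and the assumption on $\eps$ says that $h(2R)\le0$. So Lemma~\ref{le:riesz}(ii) applies. Together with Theorem~\ref{thm:newton} it gives
\[
\F(\Om)\ge\G(\chi_\Om)\ge\G(\chi_B)=\F(B),
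\]
and the first inequality is strict unless $\Om$ is a ball.

(ii) Let $\Om$ be a minimizer and $w=w_\Om$. For $e\in\mathbb S^{N-1}$ and $c\in\R$, set
\[
\Om^\pm:=\Om\cap\{\pm(x\cdot e-c)>0\},\qquad \eta(x):=(1-|x\cdot e-c|)_+ .
\]
We compare $\Om$ with $\Om_L:=\Om^-\cup(\Om^++Le)$. As a test function for $E(\Om_L)$ we use $w(1-\eta)$, translated accordingly. The equation $-\Delta w=1$, tested with $w\eta$ and with $w\eta^2$, gives
\[
E(\Om_L)-E(\Om)\le\frac12\int|\nabla(w\eta)|^2=\frac12\int\big(w\eta^2+w^2|\nabla\eta|^2\big).
\]
Letting $L\to\infty$, we obtain by minimality
\[
2\eps\int_{\Om^+}\int_{\Om^-}\frac{dx\,dy}{|x-y|^{N-\alpha}}\le\frac12\int\big(w\eta^2+w^2|\nabla\eta|^2\big).
\]
We integrate over $c$ and average over $e$. Since $w\le C(N)$ and $|\Om|=1$, we get
\[
\eps\int_\Om\int_\Om|x-y|^{\alpha+1-N}\,dx\,dy\le C(N)\int(w+w^2)\le C(N).
\]
As $\alpha\ge N-1$, Lemma~\ref{le:riesz}(i) bounds the double integral from below by its value on $B$. Thus a minimizer can exist only if $\eps\le C(N,\alpha)$.
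\end{proof}

\end{document}
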